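\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title{Anti-symplectic congruences of elliptic curves are rare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11F80, 11G18, 11N32, 11P55, 14G12}

\begin{abstract}
  The Frey--Mazur conjecture predicts that, for a large prime~$p$, an elliptic
  curve over~$\Q$ without rational isogenies is anti-symplectically $p$-congruent
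  to no elliptic curve. We prove this on average for almost all primes
  $p \equiv 3 \bmod 4$: the curves that admit such a congruence have upper density
  at most $\exp(-(\log p)^A)$, for any fixed~$A$. There is no restriction on the
  height or the conductor of the second curve.

  The bound holds even for the curves~$E$ such that the twist $X_E^-(p)$ of~$X(p)$
  has points everywhere locally. Under GRH we determine the true size of this
  density for almost all $p \equiv 3 \bmod 4$; it is $\exp(-p^{1/2+o(1)})$.

  We also treat all large levels divisible by~$4$. As an application, for almost
  all~$N$ only a vanishing proportion of elliptic curves has an optimal cover of
  degree~$N$ by a curve of genus~$2$. The Frey--Mazur conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $N \ge 3$ and $r \in (\Z/N\Z)^\times$. Two elliptic curves $E$ and~$E'$ over a
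field are \emph{$(N,r)$-congruent} if there is an isomorphism of Galois modules
$\phi \colon E[N] \to E'[N]$ such that the Weil pairings satisfy
\begin{equation} \label{E:mult}
  e_{E',N}(\phi(P), \phi(Q)) = e_{E,N}(P,Q)^r \qquad \text{for all $P, Q \in E[N]$.}
\end{equation}
We call $r$ the \emph{multiplier} of~$\phi$. When $N = p$ is prime, the congruence
is \emph{symplectic} or \emph{anti-symplectic} according as $r$ is a square or not.
For given~$E$, the pairs $(E',\phi)$ are the non-cuspidal points of a twist $X_E(N,r)$
of the modular curve~$X(N)$. We write $X_E^-(p)$ for $X_E(p,r)$ with $r$ a non-square.

The Frey--Mazur conjecture, which goes back to a question in~\cite{Mazur}, says that
for all large~$p$, any two $p$-congruent elliptic curves over~$\Q$ are isogenous.
Non-isogenous examples are known for all $p \le 17$; see \cite{KO, Fisher, CF}.
The analogue over complex function fields is a theorem of Bakker and
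Tsimerman~\cite{BT}. Over~$\Q$, it is not even known that \emph{most} elliptic curves
have no unexpected congruence modulo a given large prime. The difficulty is that the
second curve can have arbitrarily large height and new primes of bad reduction.

The closest earlier work is by Freitas and Mocanu~\cite{FM}. Building on the symplectic
criteria of~\cite{FK}, they decide when $X_E^-(p)(\Q_\ell)$ is empty for $\ell \ne p$.
They deduce that for at least $60\%$ of all~$E$ the curve $X_E^-(p)$ has points
everywhere locally for at least half of the primes~$p$, so that it conjecturally
violates the Hasse principle. In the other direction, local obstructions at primes of
additive reduction can only rule out a proportion of curves that is bounded away
from~$1$, since a positive proportion of all curves is semistable.

We show that for $p \equiv 3 \bmod 4$ the primes of good reduction rule out nearly all
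curves. Order elliptic curves over~$\Q$ by naive height, and let $\delta(N,r)$ be the
upper density of those~$E$ for which $X_E(N,r)$ has points everywhere locally.
This is an upper bound for the upper density of the curves that are $(N,r)$-congruent
to some elliptic curve over~$\Q$. For a prime $p \equiv 3 \bmod 4$ we put
$\delta^-(p) = \delta(p,-1)$; this is the anti-symplectic case.

\begin{theorem} \label{T:main}
  Let $A > 0$. There is a set~$\calP_A$ of primes $p \equiv 3 \bmod 4$, containing
  all but $O_A(t/(\log t)^A)$ of these primes up to~$t$, such that
  \[ \delta^-(p) \le \exp\bigl(-(\log p)^A\bigr) \qquad \text{for all $p \in \calP_A$.} \]
\end{theorem}

Theorem~\ref{T:uniform} is a version in which many primes are treated at once.
Our second result gives the actual rate of decay.

\begin{theorem} \label{T:sharp}
  Let $\eta > 0$.
  \begin{enumerate}[\upshape(1)]
    \item For every sufficiently large prime $p \equiv 3 \bmod 4$ we have
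          $\delta^-(p) \ge \exp(-p^{1/2+\eta})$.
    \item Assume the Generalized Riemann Hypothesis (GRH) for Dirichlet $L$-functions.
          Then $\delta^-(p) \le \exp(-p^{1/2-\eta})$ for all but $O_\eta(t^{5/6+\eta})$
          of the primes $p \equiv 3 \bmod 4$ up to~$t$.
  \end{enumerate}
\end{theorem}

For levels divisible by~$4$ we need neither an exceptional set nor~GRH.

\begin{theorem} \label{T:four}
  There is $c > 0$ such that for all sufficiently large~$N$ divisible by~$4$
  and all $r \in (\Z/N\Z)^\times$ with $r \equiv 3 \bmod 4$,
  \[ \delta(N,r) \le \exp\bigl(-c N/(\log N)^{3/2}\bigr) \,. \]
\end{theorem}

A cover $C \to E$ is \emph{optimal} if it does not factor through an isogeny of
degree~$> 1$. Let $\gamma(N)$ be the upper density of the elliptic curves that have
an optimal cover of degree~$N$, defined over~$\Q$, by a curve of genus~$2$.

\begin{corollary} \label{C:genus2}
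  For every $\eta > 0$, the integers~$N$ with $\gamma(N) > \eta$ have density zero,
  and only finitely many of them are divisible by~$4$.
\end{corollary}

These results fall short of the full Frey--Mazur conjecture on average. They say nothing
about symplectic congruences or about primes $p \equiv 1 \bmod 4$, and they do not give
density zero for a fixed~$p$. By Theorem~\ref{T:sharp}\,(1), local obstructions
alone cannot give density zero. We now describe the two parts of the proof.

\subsection*{The local obstruction} \strut

Suppose that the Frobenius endomorphism of an elliptic curve over~$\F_\ell$ generates
an order in~$\Q(\sqrt{-p})$ whose conductor is a product of split primes. Then all
$p$-congruences within the isogeny class are symplectic. If $\ell < p^2/16$, then a
$p$-congruent curve over~$\F_\ell$ has to lie in the same isogeny class. For prime level,
the resulting obstruction is part of the classification in~\cite{FM}, and we make no
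claim to it. We give a short proof by Hilbert reciprocity that also covers level~$4$.
The underlying link between the Weil pairing and genus characters is also used
in~\cite{CSV}.

\subsection*{Counting the obstructing primes} \strut

A single prime~$\ell$ removes a proportion of roughly $\ell^{-1/2}$ of all curves. We compute
this proportion from Deuring's theorem, as is usual in work on the Lang--Trotter conjecture
on average~\cite{DP}. We then have to produce many primes $\ell = (a^2 + p m^2)/4 < p^2/16$
such that $m$ has only split prime factors. For fixed~$m$ these are prime values of a
quadratic polynomial. We find them for almost all~$p$ by the circle method, along the lines
of Mikawa~\cite{Mikawa} and of Baier and Zhao~\cite{BZ}. For level~$4$ we use the theorem
of Fouvry and Iwaniec~\cite{FI} on Gaussian primes instead.

\subsection*{Notation} \strut

Every elliptic curve over~$\Q$ has a unique model $Y^2 = X^3 + uX + v$ with $u, v \in \Z$
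such that no prime~$q$ satisfies both $q^4 \mid u$ and $q^6 \mid v$. Its \emph{height} is
$\max\{4|u|^3, 27v^2\}$. The letters $\ell$, $p$, $q$ denote primes, and $\Lambda$, $\mu$,
$\varphi$ are the functions of von Mangoldt, M\"obius and Euler. We write $h(D)$ for the
class number of discriminant~$D$, $H(n)$ for the Hurwitz class number, and
$e(\alpha) = \exp(2\pi i\alpha)$. Implied constants may depend on the parameters $A$, $B$
and~$\eta$.


\section{A symplectic obstruction at primes of good reduction} \label{S:local}

In this section and the next, $D = -4$ or $D = -p$ with $p \ge 7$ and $p \equiv 3 \bmod 4$.
Let $K = \Q(\sqrt{D})$, with ring of integers~$\calO$, and let $\chi$ be the associated
quadratic character modulo~$|D|$. Thus $\chi(r) = (r/p)$ when $D = -p$.

We say that a prime $\ell \ge 5$ with $\ell \nmid D$ is \emph{obstructing for~$D$} if
\begin{equation} \label{E:rep}
  4\ell = a^2 + |D| m^2
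\end{equation}
with positive integers $a$ and~$m$ such that
\begin{enumerate}[(i)]
  \item every prime factor of~$m$ splits in~$K$;
  \item $|D|$ divides neither $\ell + 1 - a$ nor $\ell + 1 + a$.
\end{enumerate}
A prime $\ell \nmid 2D$ that satisfies~\eqref{E:rep} is the norm of $(a + m\sqrt{D})/2 \in \calO$,
so it splits in~$K$. This element is determined by~$\ell$ up to units and conjugation.
Hence for $D = -p$ equation~\eqref{E:rep} has at most one solution in positive integers.
For $D = -4$ it has at most one with $m$ odd, and $m$ is odd by~(i).

\begin{lemma} \label{L:genus}
  Let $\ell$ be obstructing for~$D$. Let $E$ and~$E'$ be elliptic curves over~$\F_\ell$
  with the same trace of Frobenius, equal to $a$ or~$-a$.
  If they are $(|D|,r)$-congruent, then $\chi(r) = 1$.
\end{lemma}

\begin{proof}
  We identify the Frobenius endomorphisms of both curves with $\pi = (\pm a + m\sqrt{D})/2$;
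  the order $\Z[\pi]$ has index~$m$ in~$\calO$. By Tate's theorem there is an isogeny
  $\psi \colon E \to E'$ over~$\F_\ell$. Let $n$ be its degree.

  Let $q$ be a prime that does not split in~$K$. Then $q \nmid \ell m$, so
  $\Z_q[\pi] = \calO \otimes \Z_q$ is a discrete valuation ring, and the Tate modules
  $T_q E$ and~$T_q E'$ are free of rank one over it. Let $\psi_q \colon T_q E \to T_q E'$
  be any isomorphism of $\Z_q[\pi]$-modules and let $r_q \in \Z_q^\times$ be its multiplier.
  We can write $\psi_q = \psi \circ \alpha$ with $\alpha \in (K \otimes \Q_q)^\times$.
  The multiplier of~$\psi$ is~$n$, and that of~$\alpha$ is its determinant, which is its norm.
  We therefore have an equality of Hilbert symbols
  \[ (n, D)_q = (r_q, D)_q \,. \]

  If $q$ is inert, then the right hand side is~$1$, since $r_q$ is a unit. We also have
  $(n,D)_q = 1$ if $q$ splits, and $(n,D)_\infty = 1$ because $n > 0$. By Hilbert reciprocity,
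  $(n,D)_q = 1$ also for the unique ramified prime~$q$.

  An isomorphism of Galois modules $E[|D|] \to E'[|D|]$ commutes with~$\pi$, so it is an
  isomorphism of free $\calO/D\calO$-modules of rank one. It lifts to some~$\psi_q$ at the
  ramified prime, and then $r_q \equiv r \bmod |D|$. Hence $\chi(r) = (r_q,D)_q = 1$.
\end{proof}

\begin{proposition} \label{P:obstruction}
  Let $N$ be a multiple of~$|D|$ and let $r \in (\Z/N\Z)^\times$ satisfy $\chi(r) = -1$.
  Let $\ell \nmid N$ be obstructing for~$D$, with $\ell < N^2/16$. If $E/\Q_\ell$ has good
  reduction with trace of Frobenius~$\pm a$, then $X_E(N,r)(\Q_\ell) = \emptyset$.
\end{proposition}

\begin{proof}
  A smooth curve with a $\Q_\ell$-point has infinitely many, so it is enough to exclude
  non-cuspidal points. Suppose that $E$ is $(N,r)$-congruent to $E'/\Q_\ell$. Then $E'[N]$
  is unramified. Since $N \ge 3$, Raynaud's criterion \cite[Exp.~IX, Prop.~4.7]{SGA7} shows
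  that $E'$ is semistable.

  If $E'$ has multiplicative reduction, then by the theory of the Tate curve Frobenius has
  trace $\pm(\ell+1)$ on~$E'[N]$, which contradicts~(ii). So $E'$ has good reduction.
  The traces of Frobenius of $E$ and~$E'$ are congruent modulo~$N$ and differ by at most
  $4\sqrt{\ell} < N$, so they are equal. The reductions are $(|D|,r)$-congruent, which
  contradicts Lemma~\ref{L:genus}.
\end{proof}

For the lower bound we need a converse. Sharper statements can be found in~\cite{FM}.

\begin{lemma} \label{L:soluble}
  Let $p \ge 7$ with $p \equiv 3 \bmod 4$, and let $E/\Q$ be an elliptic curve.
  \begin{enumerate}[\upshape(1)]
    \item The curve $X_E^-(p)$ has points over~$\R$, and over~$\Q_\ell$ whenever
          $j(E) \notin \Z_\ell$.
    \item Let $\ell \nmid 6p$ be a prime of good reduction, with trace of Frobenius~$a$.
          If $X_E^-(p)(\Q_\ell) = \emptyset$, then $\ell < p^2$ and $4\ell = a^2 + p m^2$
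          for some integer~$m$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Complex conjugation is diagonalizable on~$E[p]$, so it commutes with automorphisms of every
  determinant. If $j(E) \notin \Z_\ell$, then $E$ is a quadratic twist of a Tate curve, so it has
  isogenies of every degree over~$\Q_\ell$. An isogeny of degree~$n$ prime to~$p$ induces an
  isomorphism on $p$-torsion with multiplier~$n$. This proves~(1).

  Now consider~(2). If $\Q(\sqrt{a^2 - 4\ell}) \ne \Q(\sqrt{-p})$, then there is a prime
  $q \ne \ell$ that splits in the first field and is inert in the second. Frobenius has an
  eigenvector on~$E[q]$, so $E$ has an isogeny of degree~$q$ over~$\Q_\ell$. Since $(q/p) = -1$,
  this gives a point on~$X_E^-(p)$. So we must have $4\ell = a^2 + pm^2$; in particular $p \nmid a$.
  Moreover, Frobenius is not a scalar on~$E[p]$, since otherwise every automorphism of~$E[p]$
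  would commute with the Galois action.

  Assume that $\ell > p^2$. Then there is $a' \ne a$ with $a' \equiv a \bmod p$ and
  $|a'| < 2\sqrt{\ell}$; note that $a' \ne 0, -a$. By \cite[Theorems 4.1 and~4.2]{Waterhouse}
  there is an elliptic curve over~$\F_\ell$ with trace~$a'$ whose endomorphism ring is generated
  by Frobenius. Let $E'/\Q_\ell$ be a lift. Frobenius acts on $E[p]$ and on~$E'[p]$ by non-scalar
  matrices with the same characteristic polynomial, so $E[p] \simeq E'[p]$. By the uniqueness
  in~\eqref{E:rep}, $4\ell - a'^2$ is not $p$ times a square. As above, $E'$ is then
  anti-symplectically congruent to some~$E''$ over~$\Q_\ell$. One of $E'$ and~$E''$ gives a point
  on~$X_E^-(p)$, a contradiction.
\end{proof}


\section{From obstructing primes to densities}

Let $\ell \ge 5$ and $0 < |a| < 2\sqrt{\ell}$. By Deuring's theorem (see~\cite[\S 1]{Lenstra}),
the number of pairs $(u,v) \in \F_\ell^2$ such that $Y^2 = X^3 + uX + v$ is an elliptic curve
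with trace~$a$ is
\begin{equation} \label{E:Deuring}
  \tfrac{1}{2} (\ell - 1) H(4\ell - a^2) \,.
\end{equation}
For an obstructing prime~$\ell$, let $\Omega_\ell \subset \F_\ell^2$ be the set of pairs with
trace~$\pm a$, and call $w_\ell = \#\Omega_\ell/\ell^2$ the \emph{weight} of~$\ell$.

\begin{lemma} \label{L:weight}
  We have $w_\ell \ge m H(|D|)/(2\ell)$. Here $H(4) = 1/2$ and $H(p) = h(-p)$.
\end{lemma}

\begin{proof}
  By the class number formula for orders and by~(i),
  \[ H(|D|m^2) = H(|D|) \sum_{f \mid m} f \prod_{q \mid f} \Bigl(1 - \frac{\chi(q)}{q}\Bigr)
               = H(|D|) \sum_{f \mid m} \varphi(f) = m H(|D|) \,. \]
  So \eqref{E:Deuring} gives $w_\ell = m H(|D|) (\ell-1)/\ell^2$.
\end{proof}

The set of elliptic curves that satisfy congruence conditions on~$(u,v)$ at finitely many primes
has a density, equal to the product of the local densities. This remains true if we require in
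addition that $(u,v) \not\equiv (0,0) \bmod \ell$ at all other primes; see for
example~\cite{CS}. The local density of a non-zero class in~$\F_\ell^2$ is
$\ell^{-2}/(1 - \ell^{-10})$.

\begin{proposition} \label{P:density}
  Let $N$ and~$r$ be as in Proposition~\ref{P:obstruction}. Let $\calL$ be a set of primes
  $\ell < N^2/16$ that are obstructing for~$D$ and do not divide~$N$. Then
  \[ \delta(N,r) \le \exp\Bigl(-\sum_{\ell \in \calL} w_\ell\Bigr) \,. \]
\end{proposition}

\begin{proof}
  If $X_E(N,r)$ has points everywhere locally, then by Proposition~\ref{P:obstruction} the
  pair $(u,v)$ avoids~$\Omega_\ell$ for every $\ell \in \calL$. These curves have density
  at most $\prod_{\ell \in \calL} (1 - w_\ell)$.
\end{proof}


\section{Primes in quadratic progressions}

Let $x$ be large and put $y = \lfloor \sqrt{x}/2 \rfloor$. Let $\calF(x)$ be the set of polynomials
\[ f(n) = n^2 + \eps n + k \qquad \text{with $\eps \in \{0,1\}$, \ $1 \le k \le x/2$, \
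   and $k$ odd if $\eps = 1$.} \]
Then $1 \le f(n) \le x$ for $1 \le n \le y$. If $\rho(q)$ denotes the number of roots of~$f$
modulo~$q$, then $\rho(2) \le 1$ and $\rho(q) \le 2$. We call $f$ \emph{deficient} if fewer than
$\sqrt{x}/(\log x)^3$ of the numbers $f(2), \ldots, f(y)$ are prime. The following proposition is
a variant of results in \cite{BZ} and~\cite{Mikawa}. We include a proof, since we need it for
both values of~$\eps$ and for discriminants that are not squarefree.

\begin{proposition} \label{P:primes}
  The number of deficient $f \in \calF(x)$ is
  \begin{enumerate}[\upshape(1)]
    \item $O(x/(\log x)^B)$ for every $B > 0$;
    \item $O(x^{2/3+\eta})$ for every $\eta > 0$, if GRH holds for Dirichlet $L$-functions.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Fix $\eps$. If $f(n) = s^2$, then $(2s - 2n - \eps)(2s + 2n + \eps) = 4k - \eps$, so the number
  of square values is at most the number of divisors of $4k - \eps$. There are $O(x^{1/3})$ higher
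  powers up to~$x$. So $O(x^{1/3})$ of the values~$f(n)$ are proper prime powers, and $f$ is not
  deficient provided that
  \begin{equation} \label{E:goal}
    \sum_{n \le y} \Lambda(f(n)) \gg \frac{\sqrt{x}}{\log x} \,.
  \end{equation}

  In each case we compare $\Lambda$ with a simpler function~$\Lambda^*$. Let
  $g = \Lambda - \Lambda^*$ on $[1,x]$ and $g = 0$ elsewhere, and put
  \[ F(\alpha) = \sum_n g(n) e(n\alpha) \,, \qquad
     \theta(\alpha) = \sum_{n \le y} e\bigl((n^2 + \eps n)\alpha\bigr) \,. \]
  By Parseval's identity,
  \[ V := \sum_{k \in \Z} \Bigl|\sum_{n \le y} g(n^2 + \eps n + k)\Bigr|^2
        = \int_0^1 |F(\alpha)|^2 |\theta(\alpha)|^2 \, d\alpha \,. \]
  The inner sum is at most $\sqrt{x}/(\log x)^2$ in absolute value for all but
  $V (\log x)^4/x$ values of~$k$. It is therefore enough to prove~\eqref{E:goal} with
  $\Lambda^*$ in place of~$\Lambda$ for all $f \in \calF(x)$, and to bound~$V$.

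  Let $1 \le Q \le x^{1/3}$. The major arcs consist of the $\alpha = b/d + \beta$ with
  $\gcd(b,d) = 1$, $d \le Q$ and $|\beta| \le Q/(dx)$. Their total measure is at most~$2Q^2/x$.
  By Dirichlet's theorem, any other~$\alpha$ is within~$d^{-2}$ of a reduced fraction with
  denominator $Q < d \le x/Q$. Weyl's inequality \cite[Theorem~8.1]{IK} then gives
  $|\theta(\alpha)|^2 \ll (y^2/d + y + d) \log x \ll x (\log x)/Q$.
  So the minor arcs contribute to~$V$ at most a constant times
  \begin{equation} \label{E:minor}
    \frac{x^2 \log x}{Q} \max_n |g(n)|^2 \,.
  \end{equation}

  (1) Take $Q = (\log x)^{B+7}$ and $z = \exp(\sqrt{\log x})$. Let $\Lambda^*$ be
  $\prod_{q < z} (1 - 1/q)^{-1} \asymp \sqrt{\log x}$ times the characteristic function of the
  integers without prime factors below~$z$. We use the fundamental lemma of the sieve
  \cite[Lemma~6.3]{IK} with level~$x^{1/4}$. Applied to the values of~$f$, it gives
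  \[ \sum_{n \le y} \Lambda^*(f(n)) \gg y \sqrt{\log x} \prod_{q < z} \Bigl(1 - \frac{\rho(q)}{q}\Bigr)
       \gg \frac{\sqrt{x}}{\sqrt{\log x}} \,. \]
  Applied to a reduced residue class modulo $d \le Q$, it shows that the sum of~$\Lambda^*(n)$
  over $n \le t$ in this class is $t/\varphi(d) + O(x \exp(-c\sqrt{\log x}))$ for $t \le x$,
  with some $c > 0$. The same holds for~$\Lambda$ by the Siegel--Walfisz theorem. On the other classes
  $\Lambda^*$ vanishes and the sum of~$\Lambda$ is $O((\log x)^2)$. By partial summation,
  \[ F(\alpha) \ll Q^2 x \exp(-c\sqrt{\log x}) \ll x/Q^2 \]
  on the major arcs, which therefore contribute $O(x^2/Q^2)$ to~$V$. Together with~\eqref{E:minor}
  this gives $V \ll x^2/(\log x)^{B+4}$, as required.

  (2) Take $Q = x^{1/3}$. As in~\cite{HB}, let
  \[ \Lambda^*(n) = \sum_{d \le Q} \frac{\mu(d)}{\varphi(d)} c_d(n) \,, \]
  where $c_d$ is Ramanujan's sum. Since $|c_d(n)| \le \gcd(d,n)$, we have $g(n) \ll x^\eta$.
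  Let $\xi$ be the Kronecker symbol of the discriminant $\eps - 4k < 0$. Then
  $\rho(q) = 1 + \xi(q)$ for all~$q$, and $\xi(2) \ne 1$. For squarefree~$d$, the mean value
  of~$c_d(f(n))$ over a period is~$\xi(d)$, and that of $|c_d(f(n))|$ is $O(d^\eta)$. Hence
  \[ \sum_{n \le y} \Lambda^*(f(n)) = y \sum_{d \le Q} \frac{\mu(d) \xi(d)}{\varphi(d)} + O(Q x^{\eta}) \,. \]
  We have $\sum_d \mu(d) \xi(d) d^{1-s}/\varphi(d) = G(s)/L(s,\xi)$, where the Euler product~$G$
  is uniformly bounded for $\operatorname{Re} s \ge 1/2$, and $G(1) \gg 1$ because $\xi(2) \ne 1$.
  Under GRH, Littlewood's bound for $1/L(s,\xi)$ and Perron's formula show that the sum over
  $d \le Q$ is $G(1)/L(1,\xi) + O(Q^{-1/2} x^\eta)$. As $0 < L(1,\xi) \ll \log x$, this
  proves~\eqref{E:goal} for~$\Lambda^*$.

  Now let $\alpha = b/d + \beta$ lie on a major arc. Put $R = 1 + |\beta| x$, so that $dR \le 2Q$,
  and put $U(\beta) = \sum_{n \le x} e(n\beta)$. Expanding into Dirichlet characters and using GRH
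  and partial summation, we get
  \[ \sum_{n \le x} \Lambda(n) e(n\alpha)
       = \frac{\mu(d)}{\varphi(d)} U(\beta) + O\bigl(R \sqrt{dx}\, (\log x)^2\bigr) \,. \]
  The corresponding sum for~$\Lambda^*$ is the sum of $\mu(d') U(\alpha - b'/d')/\varphi(d')$ over
  the reduced fractions $b'/d'$ modulo~$1$ with $d' \le Q$. The fraction~$b/d$ gives the same main
  term. Every other fraction is at distance at least~$1/(dd')$ from~$b/d$, and at least half as far
  from~$\alpha$ as from~$b/d$. So the other fractions contribute
  \[ \ll \sum_{d' \le Q} \frac{d d' + d' \log x}{\varphi(d')} \ll d Q \log x \le \sqrt{dx} \log x \,. \]
  Thus $F(\alpha) \ll R \sqrt{dx}\, (\log x)^2$. Splitting~$\theta$ into residue classes modulo~$d$ gives
  \[ \theta(\alpha) = \frac{1}{d} \sum_{n \bmod d} e\Bigl(\frac{b(n^2 + \eps n)}{d}\Bigr)
                        \int_0^y e\bigl(\beta(t^2 + \eps t)\bigr)\, dt + O(dR)
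                    \ll \Bigl(\frac{x}{dR}\Bigr)^{1/2} \,, \]
  since the Gauss sum is $O(\sqrt{d})$, the integral is $O(\sqrt{x/R})$, and $(dR)^3 \le 8x$.
  The major arcs therefore contribute
  \[ \ll \sum_{d \le Q} d \cdot \frac{Q}{dx} \cdot \frac{Q}{d} \, x^2 (\log x)^4 \ll x Q^2 (\log x)^5 \]
  to~$V$. With~\eqref{E:minor} we obtain $V \ll x^{5/3+3\eta}$. Since $\eta$ is arbitrary, this
  proves~(2).
\end{proof}


\section{Congruences of prime level}

\subsection{Upper bounds} \strut

Let $P$ be large, put $L = \log P$, and let $L \le M \le \sqrt{P}/10$. We set $x = 4PM^2$
and write $\calQ$ for the set of primes in $(M/2, M]$. For a prime $p \in (P, 2P]$ with
$p \equiv 3 \bmod 4$ and for $q \in \calQ$, we define
\[ f_{p,q}(n) = \begin{cases}
                  n^2 + n + (1 + pq^2)/4 & \text{if $p \equiv 3 \bmod 8$,} \\
                  n^2 + pq^2             & \text{if $p \equiv 7 \bmod 8$.}
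                \end{cases} \]
This polynomial is in~$\calF(x)$, and its discriminant determines the pair~$(p,q)$.

\begin{lemma} \label{L:mass}
  Assume that $h(-p) \gg \sqrt{P}/L$ and that there are at least $\#\calQ/8$ primes $q \in \calQ$
  such that $(-p/q) = 1$ and $f_{p,q}$ is not deficient. Then the primes $\ell < p^2/16$ that are
  obstructing for~$-p$ have total weight $\gg M/(L^4 \log M)$.
\end{lemma}

\begin{proof}
  Let $q$ be one of these primes and let $\ell = f_{p,q}(n)$ be prime, with $2 \le n \le y$.
  Then $p < \ell \le x \le P^2/25$ and $4\ell = a^2 + pm^2$, where $(a,m) = (2n+1, q)$ if
  $p \equiv 3 \bmod 8$ and $(a,m) = (2n, 2q)$ if $p \equiv 7 \bmod 8$. In the second case
  $2$ splits in~$\Q(\sqrt{-p})$, so condition~(i) holds in both cases. Condition~(ii) holds because
  $4(\ell + 1 \pm a) \equiv (a \pm 2)^2 \bmod p$ and $2 < a < p - 2$. So $\ell$ is obstructing.
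  By the uniqueness in~\eqref{E:rep}, distinct pairs $(q,n)$ give distinct primes~$\ell$.
  By Lemma~\ref{L:weight}, their total weight is
  \[ \gg \frac{M}{\log M} \cdot \frac{\sqrt{x}}{L^3} \cdot \frac{M \sqrt{P}}{L x}
     \gg \frac{M}{L^4 \log M} \,. \qedhere \]
\end{proof}

The assumption on the class number holds for all $p \in (P,2P]$ with at most one exception.
Indeed, by the theorem of Landau and Page at most one of the characters~$(\cdot/p)$ has an
exceptional zero, and the others have $L$-value $\gg 1/L$ at~$s = 1$; see \cite[\S\S 11.1--11.2]{MV}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Take $M = L^{A+5}$ and put $T(n) = \sum_{q \in \calQ} (-n/q)$. Since a non-principal character
  sums to zero over a period,
  \[ \sum_{n \le 2P} T(n)^2 \le 2P \,\#\calQ + M^2 (\#\calQ)^2 \,. \]
  So $|T(p)| \le \#\calQ/2$ for all but $O(P/\#\calQ + M^2) = O(P/L^A)$ primes $p \in (P,2P]$.
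  For such~$p$, at least a quarter of the $q \in \calQ$ satisfy $(-p/q) = 1$.
  By Proposition~\ref{P:primes}\,(1) with $B = 3A + 10$, there are only $O(P/L^A)$ primes~$p$
  for which some~$f_{p,q}$ is deficient.

  Let $\calP_A$ be the set of primes $p \ge 7$ with $p \equiv 3 \bmod 4$ such that the obstructing
  primes below~$p^2/16$ have total weight at least~$(\log p)^A$. Since
  $M/(L^4 \log M) \gg L^{A+1}/\log L$, Lemma~\ref{L:mass} shows that $\calP_A$ contains all but
  $O(P/L^A)$ of the primes $p \equiv 3 \bmod 4$ in $(P,2P]$. We now sum over dyadic intervals and
  apply Proposition~\ref{P:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}\,(2)]
  Take $M = \sqrt{P}/10$, so that $x = P^2/25$. Under GRH we have $T(p) \ll \sqrt{M} L^2$, so for
  every~$p$ at least a quarter of the $q \in \calQ$ satisfy $(-p/q) = 1$. By
  Proposition~\ref{P:primes}\,(2), the number of~$p$ such that $f_{p,q}$ is deficient for more than
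  $\#\calQ/8$ primes~$q$ is $\ll x^{2/3+\eta/3}/\#\calQ \ll P^{5/6+\eta}$. For the remaining~$p$,
  with at most one exception, Lemma~\ref{L:mass} gives total weight $\gg \sqrt{P}/L^5$.
  We conclude as before.
\end{proof}

The same obstructing primes can be used when $p$ is allowed to grow with the height.

\begin{theorem} \label{T:uniform}
  Among the elliptic curves over~$\Q$ of height at most~$Z$, those that admit an anti-symplectic
  $p$-congruence for some $p \in \calP_2$ with $t \le p \le \exp(\sqrt{\log Z})$ form a proportion
  $O(1/t)$, uniformly in~$Z$.
\end{theorem}

\begin{proof}
  We may assume that $t$ is large. Fix $p$ and put $k = \lfloor (\log p)/12 \rfloor$. The obstructing
  primes below~$p^2/16$ have total weight at least $(\log p)^2$, and each has weight at most~$1$.
  So we can find $k$ disjoint sets of them, each of weight at least $\log p$. A product of one prime
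  from each set is at most $p^{2k} \le Z^{1/6}$. The pairs $(u,v)$ lie in a box with sides
  $O(Z^{1/3})$ and~$O(Z^{1/2})$. By the two-dimensional large sieve~\cite{Huxley} with moduli up
  to~$Z^{1/6}$, the number of pairs that avoid all the sets~$\Omega_\ell$ is
  $\ll Z^{5/6} (\log p)^{-k} \ll Z^{5/6} p^{-2}$. There are $\gg Z^{5/6}$ curves in all, so the
  claim follows by summing over~$p$.
\end{proof}

\subsection{The lower bound} \strut

\begin{proof}[Proof of Theorem~\ref{T:sharp}\,(1)]
  We impose the following conditions on~$(u,v)$. At $2$ and~$3$ we fix congruence classes,
  independent of~$p$, on which the $j$-invariant is not integral. At~$p$ we ask for one of the
  $p - 1$ non-zero classes with $4u^3 + 27v^2 \equiv 0 \bmod p$. At every other prime~$\ell$ we ask
  that $(u,v) \not\equiv (0,0)$, so that the reduction is good or multiplicative. If moreover
  $\ell < p^2$ and $4\ell = a^2 + pm^2$ with integers $a, m > 0$, then we also exclude the classes
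  with trace~$\pm a$. By Lemma~\ref{L:soluble}, $X_E^-(p)$ has points everywhere locally for all
  curves~$E$ that satisfy these conditions.

  We may assume that $\eta < 1/2$. By~\eqref{E:Deuring} and the bound $H(n) \ll n^{1/2+\eta/4}$,
  the last condition excludes a proportion $\ll p^{\eta/2} m \sqrt{p}/(a^2 + pm^2)$ at~$\ell$.
  This is less than~$1/4$ when $p$ is large, and the sum of these proportions is
  \[ \ll p^{\eta/2} \sum_{m \le 2\sqrt{p}} \; \sum_{a \ge 1} \frac{m\sqrt{p}}{a^2 + pm^2}
     \ll p^{1/2 + \eta/2} \,. \]
  So the product of the local densities is $\gg p^{-1} \exp(-O(p^{1/2+\eta/2}))$, which is larger
  than $\exp(-p^{1/2+\eta})$ for large~$p$.
\end{proof}


\section{Levels divisible by 4 and covers of genus 2}

Let $\chi$ be the non-trivial character modulo~$4$. Fouvry and Iwaniec \cite[Theorem~1]{FI} prove
that for any complex numbers $\lambda_m$ with $|\lambda_m| \le 1$ and any $B > 0$,
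\begin{equation} \label{E:FI}
  \sum_{m^2 + n^2 \le x} \lambda_m \Lambda(m^2 + n^2)
    = \sum_{m^2 + n^2 \le x} \lambda_m \psi(m) + O\Bigl(\frac{x}{(\log x)^B}\Bigr) \,,
\end{equation}
where $m$ and~$n$ run through the positive integers and
$\psi(m) = \prod_{q \nmid m} \bigl(1 - \chi(q)/(q-1)\bigr)$.

\begin{proof}[Proof of Theorem~\ref{T:four}]
  Put $x = N^2/17$. Let $\lambda$ be the characteristic function of the integers
  $m \in (\sqrt{x}/4, \sqrt{x}/2]$ all of whose prime factors are $\equiv 1 \bmod 4$. By Landau's
  theorem there are $\gg \sqrt{x/\log x}$ of them, and they satisfy $\psi(m) \ge \psi(1) > 0$.
  So the right hand side of~\eqref{E:FI} is $\gg x/\sqrt{\log x}$. Proper prime powers contribute
  $O(x^{2/3})$ to the left hand side. We obtain $\gg x/(\log x)^{3/2}$ primes $\ell = m^2 + n^2 \le x$
  with $\lambda_m = 1$.

  Each of them satisfies~\eqref{E:rep} with $D = -4$ and $a = 2n$, and (i) holds by the choice
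  of~$\lambda$. Since $m$ is odd and $n$ is even, $\ell + 1 \pm a \equiv 2 \bmod 4$, which is~(ii).
  For large~$N$ we have $\ell > x/16 > N$, so $\ell \nmid N$. Lemma~\ref{L:weight} gives
  $w_\ell \gg 1/\sqrt{x}$. The total weight is therefore $\gg N/(\log N)^{3/2}$, and
  Proposition~\ref{P:density} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:genus2}]
  If $C \to E$ is an optimal cover of degree~$N$ with $C$ of genus~$2$, then the kernel of the induced
  map from the Jacobian of~$C$ to~$E$ is an elliptic curve that is $(N,-1)$-congruent to~$E$;
  see~\cite{FreyKani}. So $\gamma(N) \le \delta(N,-1)$, and the second claim follows from
  Theorem~\ref{T:four}. Restricting the congruence to the $p$-torsion, we also get
  $\gamma(N) \le \delta^-(p) \le 1/p$ for every $p \in \calP_1$ that divides~$N$. We have
  $\calP_2 \subset \calP_1$, so the sum of~$1/p$ over~$\calP_1$ diverges. Hence the integers without a
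  prime factor $p > 1/\eta$ in~$\calP_1$ have density zero.
\end{proof}


\section{Possible extensions}

The exceptional set in Theorem~\ref{T:main} comes mainly from Proposition~\ref{P:primes}. To remove it,
one would need an analogue of~\eqref{E:FI} for the principal form of discriminant~$-p$ that is
already valid for $x$ of size~$p^2/16$. For $p \equiv 1 \bmod 4$, the character $(\cdot/p)$ belongs
to a real quadratic field, so the argument of Lemma~\ref{L:genus} has no analogue. In the symplectic
case the twist always has a rational point. Both cases therefore seem to call for global methods.


\end{document}
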